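\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DI}{U_{q_1,q_2}(\ddot{\mathfrak{gl}}_1)}
\newcommand{\SL}{\widetilde{SL}(2,\mathbb{Z})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\hphi}{\hat{\Phi}}
\newcommand{\hpsi}{\hat{\Psi}}
\newcommand{\tphi}{\tilde{\Phi}}
\newcommand{\tpsi}{\tilde{\Psi}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\mt}{\mathtt{m}}
\newcommand{\vac}{|\varnothing\rangle}

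\title{Twisted Fock module of toroidal algebra\\ via creation modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bershtein and Gonin realized the Fock module of quantum toroidal $\mathfrak{gl}_1$, twisted to a slope $n'/n$, by vertex operators on semi-infinite $q$-wedges. We give a short algebraic proof of their theorem. Only the modes that raise the degree are obtained as limits from finite wedges, and for them the limit is exact. The Heisenberg subalgebra carries the relations over to the other modes, and a dimension count identifies the module.
\end{abstract}

\section{Introduction}

\paragraph{Twisted Fock module}
The quantum toroidal algebra $\DI$ has generators $P_{a,b}$, indexed by the nonzero points of $\Z^2$, and central elements $c,c'$. The elements $P_{\pm1,b}$ and $P_{0,k}$ are its Chevalley generators. On the Fock module $\Fock_u$ they are expressed through one free boson \cite{FHHSY}. The group $\SL$ acts on the algebra \cite{BS12}, so for $\sigma\in\SL$ there is a twisted module $\Fock_u^\sigma$. The problem is to write down the action of the Chevalley generators on it.

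If $\sigma(1,0)=(n,-n')$, the answer involves the level-one $U_v(\widehat{\mathfrak{gl}}_n)$-module $W$ of semi-infinite $v$-wedges \cite{KMS95}. The same module appears in the Gorsky--Negu\c{t} conjecture on stable bases \cite{GN17}, proved in \cite{KS20}; see \cite{DGS26} for a recent application.

\paragraph{Earlier work}
The case $q_2=1$ was treated in \cite{BG20}, and the deformed Virasoro version of the case $n=2$ in \cite{BG21}. The general theorem is due to Bershtein and Gonin \cite{BG}, and we know of no other proof of it.

Their proof starts from a representation of the double affine Hecke algebra (DAHA), which they identify with a twisted polynomial representation by means of two triangularity theorems. They then pass to infinitely many variables separately for three subalgebras of $\DI$. Two of these limits converge in disjoint regions of parameters and are continued analytically. The three actions are glued together using the PBW theorem. One further ingredient, the commutator of a dual vertex operator with the Heisenberg algebra, is derived from the bosonization of $U_v(\widehat{\mathfrak{sl}}_n)$.

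\paragraph{Our results}
We give a new proof of the main theorem of \cite{BG}. In the statement, $B_j$ are the Heisenberg operators on $W$, the operators $\hphi_k,\hpsi_k,\hphi_k^*,\hpsi_k^*$ are the modes of the vertex operators, and $\#$ stands for explicit scalars.

\begin{thm}\label{thm:intro}
Let $n\ge1$ and $n'$ be coprime, and let $q_1=q$, $q_2=v^{-2}$. The assignment
\begin{gather*}
c\mapsto v^{-n},\qquad c'\mapsto v^{-n'},\qquad P_{0,j}\mapsto \# B_j,\\
P_{1,b}\mapsto\sum\nolimits_k\#\,\hpsi_{k+n'+nb}\hphi^*_{-k},\qquad
P_{-1,b}\mapsto\sum\nolimits_k\#\,\hphi_{k-n'+nb}\hpsi^*_{-k}
\end{gather*}
makes $W$ a $\DI$-module, and this module is isomorphic to $\Fock_u^\sigma$.
\end{thm}

Theorem \ref{thm:main} gives the scalars, the meaning of the series and the value of $u$. That value differs by a monomial from the one printed in the first arXiv version of \cite{BG}, see Remark \ref{rem:normalization}.

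The proof has four steps.
\begin{enumerate}[(1)]
\item The dual vertex operator can be read off from the action of a one-row Hall--Littlewood polynomial in the $B_{-j}$. This gives both its existence and its commutators with the $B_j$.
\item The Chevalley generators that raise the degree, which we call \emph{creation modes}, act on a long finite wedge exactly as on the semi-infinite one. So the relations among them come directly from DAHA.
\item Commutators with the $B_j$ spread these relations to all modes. In the relation for $[P_{1,a},P_{-1,b}]$ an error term could survive, but its first nonzero mode would be central and would kill the vacuum.
\item A module with the character and the central charge of the Fock module is a Fock module. Its parameter is found from two leading terms.
\end{enumerate}
Thus triangularity, the twisted polynomial representation, convergence estimates, the PBW theorem and the bosonization of $U_v(\widehat{\mathfrak{sl}}_n)$ are not needed.

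We quote standard facts on $\DI$, DAHA and $v$-wedges from \cite{BS12,S12,SV11,FHHSY,KMS95,LT96,LT00}. All of them are used in \cite{BG} as well. No result of \cite{BG} is assumed, but we borrow from it the DAHA action of Proposition \ref{prop:finite}, the idea behind Lemma \ref{lemma:creation}, the passage from $\Phi$ to $\Psi$ by the bar involution, and the use of the $B_j$ to sum the series. Shifting relations by Heisenberg commutators is a familiar device for Drinfeld presentations, see e.g.\ \cite{D12}.

\paragraph{Plan of the paper}
Section \ref{sec:toroidal} collects the facts about the toroidal algebra. Section \ref{sec:wedge} deals with wedges and vertex operators and contains step (1). In Section \ref{sec:I} we state the theorem precisely and carry out steps (2) and (3). Step (4) is done in Section \ref{sec:II}.

\section{Toroidal algebra}\label{sec:toroidal}

The material of this section is known. Our normalizations agree with \cite[Sect.~4]{BG}.

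\paragraph{Parameters}
Fix coprime integers $n\ge1$ and $n'$. The sign $\equiv$ means congruence modulo $n$. We work over an algebraic closure of $\Q(v,s,\eta)$, where $v,s,\eta$ are independent variables; numerical values are discussed in Remark \ref{rem:special}. Put
\[
q=q_1=vs^n,\qquad q_2=v^{-2},\qquad q_3=v^2q^{-1},\qquad
\rho=\frac{1-q_1}{(1-q_2)(1-q_3)},\qquad [N]^\pm=\frac{1-v^{\pm2N}}{1-v^{\pm2}} .
\]

\paragraph{Chevalley presentation}
We write $E_a=P_{1,a}$, $F_a=P_{-1,a}$, $E(z)=\sum E_az^{-a}$, $F(z)=\sum F_az^{-a}$, and
\begin{gather*}
g(z,w)=\prod_{i=1}^3(z-q_iw),\qquad \check g(z,w)=\prod_{i=1}^3(z-q_i^{-1}w),\\
\theta^\pm(t)=\sum_{r\ge0}\theta_r^\pm t^r=\exp\Big(\sum_{k>0}\frac{(1-q_2^k)(1-q_3^k)}{k}P_{0,\pm k}t^k\Big),\qquad \theta^\pm_r=0\ \text{ for } r<0 .
\end{gather*}
By \cite{S12}, the algebra $\DI$ is generated by $E_a,F_a$, $P_{0,k}$ ($k\ne0$) and invertible central elements $c,c'$, subject to the following relations, in which $k>0$:
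\begin{subequations}
\begin{gather}
[P_{0,k},P_{0,l}]=k\frac{(1-q^k)(c^k-c^{-k})}{(1-q_2^k)(1-q_3^k)}\delta_{k+l,0},\qquad [P_{0,-k},P_{0,-l}]=0\ \ (l>0),\label{R1}\\
\begin{aligned}
{}[P_{0,k},E_a]&=c^{-k}(q^k-1)E_{a+k},&\qquad [P_{0,-k},E_a]&=(1-q^k)E_{a-k},\\
[P_{0,k},F_a]&=(1-q^k)F_{a+k},& [P_{0,-k},F_a]&=c^k(q^k-1)F_{a-k},
\end{aligned}\label{R2}\\
\begin{aligned}
g(z,w)E(z)E(w)&=-g(w,z)E(w)E(z),\\
\check g(z,w)F(z)F(w)&=-\check g(w,z)F(w)F(z),
\end{aligned}\label{R3}\\
[E_a,[E_{a-1},E_{a+1}]]=[F_a,[F_{a-1},F_{a+1}]]=0,\label{R4}\\
[E_a,F_b]=\rho\big(c'c^a\theta^+_{a+b}-(c')^{-1}c^b\theta^-_{-a-b}\big).\label{R5}
\end{gather}
\end{subequations}
Since $\prod_i(1-q_i^k)=\sum_i(q_i^{-k}-q_i^k)$, exponentiating \eqref{R2} gives
\begin{equation}\label{eq:KE}
\begin{aligned}
g(z,w)K(z)E(w)&=-g(w,z)E(w)K(z)&&\text{for } K(z)=\theta^+(c/z),\ \theta^-(z),\\
\check g(z,w)K(z)F(w)&=-\check g(w,z)F(w)K(z)&&\text{for } K(z)=\theta^+(1/z),\ \theta^-(z/c).
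\end{aligned}
\end{equation}

\paragraph{The elements $P_{a,b}$}
We need three properties of the elements $P_x$, $x\in\Z^2\setminus\{0\}$, from \cite{BS12}. Put $C_{a,b}=(c')^ac^b$.
\begin{enumerate}[(P1)]
\item The algebra is $\Z^2$-graded, and $P_x$ has degree $x$.
\item The group $\SL$ acts by automorphisms. We have $\tau(C_x)=C_{\tau x}$, and $\tau(P_x)$ is $P_{\tau x}$ times an integer power of $C_{\tau x}$.
\item $[P_x,P_y]=(1-q)P_{x+y}$ if $\det(x,y)=1$ and the first coordinates of $x$ and $y$ are both positive or both negative.
\end{enumerate}

\paragraph{Fock module}
Let $[\mathbf a_k,\mathbf a_l]=k\delta_{k+l,0}$. The module $\Fock_u$ of \cite{FHHSY} is the Fock space of this Heisenberg algebra, with $c=v^{-1}$, $c'=1$, $P_{0,-k}=q^k\mathbf a_{-k}$, $P_{0,k}=\frac{q^k-1}{q_3^{-k}-1}v^{-k}\mathbf a_k$ for $k>0$, and
\begin{equation}\label{eq:Fock}
\begin{aligned}
E(z)&=\frac{vq}{u(1-q_3)}\exp\Big(\sum_{k>0}\frac{q^k-v^{2k}}{k}\mathbf a_{-k}z^k\Big)\exp\Big(\sum_{k>0}\frac{1-q^{-k}}{k}\mathbf a_kz^{-k}\Big),\\
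F(z)&=\frac{u}{v(1-q_3^{-1})}\exp\Big(\sum_{k>0}\frac{v^k-q^kv^{-k}}{k}\mathbf a_{-k}z^k\Big)\exp\Big(\sum_{k>0}\frac{q^{-k}-1}{kv^k}\mathbf a_kz^{-k}\Big).
\end{aligned}
\end{equation}
The twisted module $\Fock_u^\sigma$ is the same space, on which $X\in\DI$ acts as $\sigma^{-1}(X)$.

The next lemma is a form of the usual uniqueness of vertex operators, cf.\ \cite{KR87}. We denote the number of partitions of $d$ by $p(d)$.

\begin{lemma}\label{lemma:rigid}
Let $L=\bigoplus_{d\ge0}L[d]$ be a $\DI$-module with $c=v^{-1}$, $c'=1$, in which $P_{a,b}$ lowers the degree by $b$. If $L[0]\ne0$ and $\dim L[d]\le p(d)$ for all $d$, then $\dim L[d]=p(d)$ and $L\cong\Fock_u$ for some $u$.
\end{lemma}
\begin{proof}
The Heisenberg algebra \eqref{R1} is nondegenerate. So under its action $L[0]$ generates a Fock space, whose graded dimensions are $p(d)$. Hence $L$ is this Fock space. By \eqref{R2}, all matrix elements of $E(z)$ and $F(z)$ are determined by their vacuum expectation values. Thus these currents are scalar multiples of the currents of $\Fock_1$. The product of the two scalars is $1$, because $[E_1,F_{-1}]=\rho(v^{-1}-v)\neq0$.
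\end{proof}

\paragraph{Spherical DAHA}
The affine Hecke algebra is generated by $T_1,\dots,T_{N-1}$ and commuting invertible $Y_1,\dots,Y_N$. The relations are the braid relations, $(T_i-v)(T_i+v^{-1})=0$, $T_iY_iT_i=Y_{i+1}$, and $T_iY_j=Y_jT_i$ for $j\ne i,i+1$. The elements $p_j=Y_1^j+\dots+Y_N^j$ are central in it. The DAHA $\mathcal H_N$ has one more invertible generator $\pi$, with
\begin{equation}\label{eq:pi}
\pi Y_i=Y_{i+1}\pi\ \ (i<N),\qquad \pi Y_N=qY_1\pi,\qquad \pi T_i=T_{i+1}\pi\ \ (i<N-1),\qquad \pi^NT_i=T_i\pi^N .
\end{equation}
The antisymmetrizer
\[
\bS=\frac1{[1]^+\cdots[N]^+}\sum_{w\in S_N}(-v)^{l(w)}T_w^{-1}
\]
is the idempotent of the finite Hecke algebra with $T_i\bS=\bS T_i=-v^{-1}\bS$.

\begin{thm}[{\cite[Thm.~3.1]{SV11}}]\label{thm:SV}
There is a homomorphism $\DI\to\bS\mathcal H_N\bS$ such that $c,c'\mapsto\bS$, $P_{0,k}\mapsto p_k\bS$, $P_{0,-k}\mapsto q^kp_{-k}\bS$ for $k>0$, and
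\[
E_a\mapsto q(-v)^{1-N}[N]^+\,\bS\pi^{-1}Y_1^a\bS,\qquad F_a\mapsto(-v)^{N-1}[N]^-\,\bS Y_1^a\pi\bS .
\]
\end{thm}
The generators $T_i$ and $X_1$ of \cite{SV11} are our $-T_i^{-1}$ and $T_1\cdots T_{N-1}\pi^{-1}$.

\section{Wedges and vertex operators}\label{sec:wedge}

In the first two subsections we recall facts from \cite{KMS95,LT96,LT00}; for $n=1$ they reduce to facts about ordinary wedges. In the third we construct the vertex operators. Everything in this section is defined over $\Q(v)$.

\subsection{Finite wedges}
Let $V$ have the basis $e_i$, $i\in\Z$, and put $Ye_i=e_{i+n}$. The affine Hecke algebra acts on $V^{\otimes N}$. The element $Y_i$ acts as $Y$ in the $i$-th factor, and $T_i$ acts in the factors $i,i+1$ by
\begin{equation}\label{eq:T}
\begin{aligned}
T(e_j\otimes e_i)&=v^{\delta_{i\equiv j}}e_i\otimes e_j-(v-v^{-1})\sum_{0<nr\le j-i}e_{j-nr}\otimes e_{i+nr}&&(i\le j),\\
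T(e_i\otimes e_j)&=v^{\delta_{i\equiv j}}e_j\otimes e_i+(v-v^{-1})\sum_{0\le nr<j-i}e_{i+nr}\otimes e_{j-nr}&&(i<j).
\end{aligned}
\end{equation}
Let $\Lambda^N=V^{\otimes N}/\sum_i\operatorname{Im}(T_i+v^{-1})$. The projection identifies $\bS V^{\otimes N}$ with $\Lambda^N$. The image of $e_{i_1}\otimes\dots\otimes e_{i_N}$ is denoted by $e_{i_1}\wedge\dots\wedge e_{i_N}$.

The \emph{ordered} wedges, those with $i_1<\dots<i_N$, form a basis \cite[Prop.~1.3]{KMS95}. Any wedge is expanded in this basis by two straightening rules. The first is $e_i\wedge e_i=0$. The second expresses $e_j\wedge e_i$, for $i<j$, as a $\Z[v^{\pm1}]$-combination of ordered wedges $e_{i'}\wedge e_{j'}$. Here $i'+j'=i+j$, the indices $i',j'$ lie in $[i,j]$, and they have the same pair of residues modulo $n$ as $i,j$. The terms of \eqref{eq:T} have the same three properties. This gives the following.

\begin{lemma}\label{lemma:convex}
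Let $f$ be a convex function on $\Z$. The operators $T_i^{\pm1}$ and straightening preserve the sum of the indices and the multiset of their residues, and they do not increase $\sum_rf(i_r)$. In particular, indices that lie in an interval stay in that interval.
\end{lemma}

Let $J$ reverse the order of the tensor factors and replace $v$ by $v^{-1}$ in the coefficients. By \eqref{eq:T} we have $JT_iJ=T_{N-i}^{-1}$. So $J$ commutes with $\bS$ and acts on $\Lambda^N$. The \emph{bar involution} of \cite{LT96} is the semilinear map given on wedges $w=e_{i_1}\wedge\dots\wedge e_{i_N}$ by
\begin{equation}\label{eq:bar}
\overline w=(-1)^{N(N-1)/2}\,v^{-|\{r<r'\,:\,i_r\not\equiv i_{r'}\}|}\,Jw .
\end{equation}
For a linear operator $A$ we define the linear operator $\overline A$ by $\overline A\,w=\overline{A\overline w}$.

\subsection{The limit}
The space $W_\mt$ of semi-infinite wedges of charge $\mt$ has the basis
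\[
|\lambda\rangle_\mt=e_{-\lambda_1-\mt}\wedge e_{-\lambda_2+1-\mt}\wedge e_{-\lambda_3+2-\mt}\wedge\cdots,
\]
where $\lambda$ runs over partitions. It is graded by $|\lambda|$. We write $W=W_0=\bigoplus_dW[d]$ and $|\lambda\rangle=|\lambda\rangle_0$. For $w\in W_\mt$ and large $M$ we have $w=w_M\wedge e_M\wedge e_{M+1}\wedge\cdots$, where $w_M\in\Lambda^{M+\mt}$ is a combination of ordered wedges with indices less than $M$.

\begin{defin}
Operators $A$ on finite wedges, possibly depending on $M$, \emph{stabilize} to $\hat A$ if for every $w$ we have $A\,w_M=(\hat Aw)_M$ for all large $M$.
\end{defin}

Stabilization is compatible with finite sums and products. We use the following results.
\begin{enumerate}[(W1)]
\item \cite[Sect.~2]{KMS95}. Let $j>0$. The operators $p_{-j}$ stabilize to an operator $B_{-j}$. The vector $B_jw=(p_jw_M)\wedge e_M\wedge e_{M+1}\wedge\cdots$ does not depend on large $M$. For all $l\ne0$ we have $B_l(e_k\wedge w)=e_{k+nl}\wedge w+e_k\wedge B_lw$. The only nonzero commutators among the $B_l$ are
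\[
[B_j,B_{-j}]=j\,\frac{1-v^{2nj}}{1-v^{2j}} .
\]
\item \cite[Thm.~3.3]{LT96}, \cite[Sect.~7.6, Prop.~7.8]{LT00}. The bar involution stabilizes. The vector $\overline{|\lambda\rangle}-|\lambda\rangle$ is a $\Z[v^{\pm1}]$-combination of the $|\mu\rangle$ with $\mu<\lambda$ in the dominance order. For $j>0$ we have $\overline{B_{-j}}=B_{-j}$ and $\overline{B_j}=v^{-2(n-1)j}B_j$.
\end{enumerate}

\subsection{Vertex operators}
For $w\in\Lambda^N$ put $\Phi_kw=e_k\wedge w$ and $\Psi_kw=w\wedge e_k$. Regarding $w$ as an element of $\bS V^{\otimes N}$, define $\Phi^*_kw,\Psi^*_kw\in\Lambda^{N-1}$ by
\[
w=\sum\nolimits_ke_k\otimes\Phi^*_{-k}w=\sum\nolimits_k\Psi^*_{-k}w\otimes e_k .
\]
Let $\nu_k=\lfloor(M-1-k)/n\rfloor$. As in \cite{BG}, we normalize the operators on $\Lambda^N$ by
\begin{equation}\label{eq:tilde}
\tphi^*_{-k}=[N]^+\Phi^*_{-k},\qquad
\tpsi_k=(-v)^{-N}v^{\nu_k}\Psi_k,\qquad
\tpsi^*_{-k}=(-v)^{N-1}v^{-\nu_k}[N]^-\Psi^*_{-k}.
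\end{equation}

\begin{prop}\label{prop:vertex}
The operators $\Phi_k,\tphi_k^*,\tpsi_k,\tpsi^*_k$ stabilize. Their limits $\hphi_k,\hphi_k^*,\hpsi_k,\hpsi^*_k$ have matrix elements in $\Z[v^{\pm1}]$, and for $j>0$
\begin{align*}
[B_{-j},\hphi_k]&=\hphi_{k-nj},& [B_j,\hphi_k]&=\hphi_{k+nj},\\
[B_{-j},\hphi^*_k]&=-\hphi^*_{k-nj},& [B_j,\hphi^*_k]&=-v^{2nj}\hphi^*_{k+nj},\\
[B_{-j},\hpsi_k]&=v^{-j}\hpsi_{k-nj},& [B_j,\hpsi_k]&=v^{(2n-1)j}\hpsi_{k+nj},\\
[B_{-j},\hpsi^*_k]&=-v^{-j}\hpsi^*_{k-nj},& [B_j,\hpsi^*_k]&=-v^{-j}\hpsi^*_{k+nj}.
\end{align*}
\end{prop}

The proof rests on one identity, the one-row case of Macdonald's formula for spherical functions in terms of Hall--Littlewood polynomials (see \cite[Ch.~III, V]{M95}). Put $x=Y^{-1}$, $x_i=Y_i^{-1}$, and
\begin{equation}\label{eq:Q}
\sum_{r\ge0}Q_rt^r=\prod_{i=1}^N\frac{1-v^2tx_i}{1-tx_i}=\exp\Big(\sum_{j>0}\frac{1-v^{2j}}{j}p_{-j}t^j\Big).
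\end{equation}

\begin{lemma}\label{lemma:HL}
For $r>0$ and $w\in\Lambda^N$ we have $Q_rw=(1-v^2)\sum_ke_{k-nr}\wedge\tphi^*_{-k}w$.
\end{lemma}
\begin{proof}
Let $\bS'$ be the antisymmetrizer for $T_2,\dots,T_{N-1}$. Summing over cosets, we get
\begin{equation}\label{eq:coset}
[N]^+\bS=\bS'D,\qquad D=\sum_{i=0}^{N-1}(-v)^iT_1^{-1}\cdots T_i^{-1}=1-vT_1^{-1}D',
\end{equation}
where $D'$ is the analogue of $D$ for the last $N-1$ factors. So the operator $z_r=\sum_k\Phi_{k-nr}\tphi^*_{-k}$ is computed by lifting a wedge to a tensor, applying $x_1^rD$ and projecting back.

The relation $T_1Y_1T_1=Y_2$ gives $x_1^rT_1^{-1}=T_1^{-1}x_2^r+(v-v^{-1})\sum_{i=1}^rx_1^{r-i}x_2^i$. Under the projection, a factor $T_1^{-1}$ on the left becomes $-v$. Hence for $e\in V$ and $w\in\Lambda^{N-1}$
\[
z_r(e\wedge w)=x^re\wedge w+e\wedge z_rw+(1-v^2)\sum_{i=1}^{r-1}x^{r-i}e\wedge z_iw .
\]
For $z(t)=1+(1-v^2)\sum_{r>0}z_rt^r$ this reads $z(t)(e\wedge w)=\frac{1-v^2tx}{1-tx}e\wedge z(t)w$. The claim follows by induction on $N$.
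\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertex}]
For $\Phi_k$ stabilization is clear, and the commutators are part of (W1).

\emph{Step 1: stabilization of $\tphi^*$.}
Write $W^{\ge l}$ for the span of the ordered wedges, finite or not, whose indices are all at least $l$. Let $\partial_i$ delete the first factor of an ordered wedge if this factor is $e_i$, and give $0$ otherwise.

Take $w\in W^{\ge l}$. By Lemma \ref{lemma:convex}, the vector $\tphi^*_{-k}w_M$ lies in $W^{\ge l}$ and vanishes for $k<l$. So in Lemma \ref{lemma:HL} the terms with $k-nr\ge l$ lie in $W^{\ge l}$, and the other terms are already ordered. Therefore
\[
(1-v^2)\tphi^*_{-k}w_M=\partial_{k-nr}Q_rw_M\qquad\text{if } r>0,\ k-nr<l .
\]
The operators $\partial_i$ stabilize, and so do the $Q_r$, by \eqref{eq:Q} and (W1). Hence $\tphi^*_{-k}$ stabilizes. In the limit we obtain, for $r>0$,
\begin{gather}
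\hat Q_rw\in(1-v^2)\sum_{k<l+nr}e_{k-nr}\wedge\hphi^*_{-k}w+W^{\ge l},\label{eq:far1}\\
(1-v^2)\hphi^*_{-k}w=\partial_{k-nr}\hat Q_rw\qquad(k-nr<l).\label{eq:far2}
\end{gather}
The matrix elements of $\hphi^*_k$ lie in $\Z[v^{\pm1}]$ by \eqref{eq:coset}.

\emph{Step 2: commutators of $\hphi^*$.}
Since $p_{-j}$ commutes with $\bS$, we have $[p_{-j},\tphi_k^*]=-\tphi^*_{k-nj}$. This relation passes to the limit. For $B_j$, note that \eqref{eq:Q} and (W1) give
\[
B_j\hat Q_rw=\hat Q_rB_jw+(1-v^{2nj})\hat Q_{r-j}w .
\]
Take $r>j$ with $k-nr<l$ and apply $\partial_{k-nr}$. The operator $B_j$ preserves $W^{\ge l}$. So we can evaluate the left side by \eqref{eq:far1} and (W1), and the right side by \eqref{eq:far2}. After dividing by $1-v^2$ we get
\[
B_j\hphi^*_{-k}w+\hphi^*_{-k+nj}w=\hphi^*_{-k}B_jw+(1-v^{2nj})\hphi^*_{-k+nj}w ,
\]
which is the required relation.

\emph{Step 3: the operators $\tpsi$ and $\tpsi^*$.}
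Let $h_k$ multiply a wedge by the number of its indices congruent to $k$, minus $\nu_k$. This eigenvalue is the same for $w_M$ and $w_{M+1}$, so $h_k$ stabilizes; we keep the same notation for the limit. It commutes with all $B_l$, and $h_{k+n}=h_k+1$.

We have $J\Phi_kJ=\Psi_k$ and $J\Phi_k^*J=\Psi_k^*$. Comparing \eqref{eq:bar} with \eqref{eq:tilde}, we find
\begin{equation}\label{eq:conj}
\tpsi_k=\overline{\Phi_k}\;v^{-h_k},\qquad \tpsi^*_{-k}=v^{h_k}\,\overline{\tphi^*_{-k}} .
\end{equation}
By (W2) these operators stabilize, and \eqref{eq:conj} holds for the limits. The last two rows of commutators now follow from the first two. For instance,
\[
[B_j,\hpsi_k]=v^{2(n-1)j}\,\overline{[B_j,\hphi_k]}\,v^{-h_k}=v^{2(n-1)j}\,\overline{\hphi_{k+nj}}\;v^{j-h_{k+nj}}=v^{(2n-1)j}\hpsi_{k+nj}.\qedhere
\]
\end{proof}

We will need just one family of matrix elements.

\begin{lemma}\label{lemma:row}
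For $0\le d<n$ we have $\hphi^*_d\hpsi_{-d}\vac_{-1}=\hpsi_d^*\hphi_{-d}\vac_{-1}=\vac_{-1}$. Also, $\hpsi_0\vac_{-1}=\hphi_0\vac_{-1}=\vac$.
\end{lemma}
\begin{proof}
We have $\hphi_{-d}\vac_{-1}=|(d)\rangle$, and $h_{-d}$ vanishes on $\vac_{-1}=e_1\wedge e_2\wedge\cdots$. By \eqref{eq:conj} it is enough to show that $\hphi^*_d\,\overline{|(d)\rangle}=\vac_{-1}$.

The wedges $|\mu\rangle$ with $\mu<(d)$ have all indices greater than $-d$, so $\hphi_d^*$ kills them. By (W2) we may therefore drop the bar. Now \eqref{eq:far2} with $r=1$ gives
\[
\hphi^*_d|(d)\rangle=\partial_{-d-n}\big(e_{-d-n}\wedge\vac_{-1}+e_{-d}\wedge B_{-1}\vac_{-1}\big)=\vac_{-1},
\]
since the second summand has all indices greater than $-d-n$.
\end{proof}

\section{Semi-infinite construction I: the relations}\label{sec:I}

In this section we state the main theorem and establish the defining relations, up to one scalar and on the subspace generated by the vacuum. Consider the following series of operators on $W$:
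\begin{equation}\label{eq:EF}
\sE_a=q\eta^{-1}\sum_{k\in\Z}s^{-k}\,\hpsi_k\hphi^*_{-k+n'+na},\qquad
\sF_b=\eta\,v^{n'-nb}\sum_{k\in\Z}s^{k}\,\hphi_{k-n'+nb}\hpsi^*_{-k}.
\end{equation}
They lower the degree by $n'+na$ and $-n'+nb$ respectively. On a map $W[d]\to W[d']$, the $k$-th term passes through the component of $W_{-1}$ of degree $d'+k$ in the first series, and of degree $d+k$ in the second. It vanishes if this degree is negative. So the matrix elements of $\sE_a$ are formal Laurent series in $s^{-1}$, and those of $\sF_b$ are formal Laurent series in $s$.

\begin{thm}\label{thm:main}
The matrix elements of $(1-q_3)\sE_a$ and $(1-q_3^{-1})\sF_b$ are Laurent polynomials in $s$. Regard the matrix elements of $\sE_a,\sF_b$ as the corresponding rational functions. Then
\begin{equation}\label{eq:action}
\begin{gathered}
c\mapsto v^{-n},\qquad c'\mapsto v^{-n'},\qquad P_{1,a}\mapsto\sE_a,\qquad P_{-1,b}\mapsto\sF_b,\\
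P_{0,-j}\mapsto q^jB_{-j},\qquad P_{0,j}\mapsto\frac{q^j-1}{v^{-2j}q^j-1}\,v^{-nj}B_j\qquad(j>0)
\end{gathered}
\end{equation}
is an action of $\DI$ on $W$. For any $\sigma\in\SL$ with $\sigma(1,0)=(n,-n')$, this module is isomorphic to $\Fock_u^\sigma$, where
\begin{equation}\label{eq:u}
u=v\,\eta^n s^{-n(n-1)/2}.
\end{equation}
\end{thm}

\begin{Remark}\label{rem:normalization}
Denote the parameter of \cite[Thm.~7.1]{BG} by $u_*$. The currents written there are \eqref{eq:EF} with $s=(q/v)^{1/n}$ and $\eta=(u_*/v)^{1/n}$, and the series are summed there in the same way. So $u=(v/q)^{(n-1)/2}u_*$, whereas the first arXiv version states $u=u_*$.

This is only a slip of normalization. The value \eqref{eq:u} is the one given by \cite[Thm.~3.4]{BG} for the parameters $u_0,\dots,u_{n-1}$ chosen in \cite[Sect.~6.1]{BG}. See also Example \ref{ex:n=2}.
\end{Remark}

From now on $c=v^{-n}$, and $P_{0,\pm j}$, $\theta^\pm_r$ denote the operators on $W$ given by \eqref{eq:action}.

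\subsection{Creation modes}
Let $\sE_a^{(M)},\sF_b^{(M)}$ be the operators on $\Lambda^M$ obtained from \eqref{eq:EF} by replacing $\hphi,\hphi^*,\hpsi,\hpsi^*$ with $\Phi,\tphi^*,\tpsi,\tpsi^*$. On each vector these sums are finite.

\begin{prop}\label{prop:finite}
The algebra $\DI$ acts on $\Lambda^M$ by $c,c'\mapsto1$, $P_{0,j}\mapsto p_j$, $P_{0,-j}\mapsto q^jp_{-j}$ for $j>0$, $E_a\mapsto\sE_a^{(M)}$ and $F_b\mapsto v^{nb-n'}\sF_b^{(M)}$.
\end{prop}
\begin{proof}
Put $\xi e_k=\eta s^kv^{-\nu_k}e_{k-n'}$. The coefficient is multiplied by $q$ when $k$ increases by $n$, so $\xi Y=qY\xi$. The formulas \eqref{eq:T} are invariant under a common shift of the indices, and they preserve the sum and the residues of the indices. Hence $\xi\otimes\xi$ commutes with $T$. It follows that
\[
\pi(w_1\otimes\dots\otimes w_M)=\xi w_M\otimes w_1\otimes\dots\otimes w_{M-1}
\]
satisfies \eqref{eq:pi}, so $\mathcal H_M$ acts on $V^{\otimes M}$. On $\Lambda^M$ we have
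\[
\bS\pi^{-1}Y_1^a=\eta^{-1}\sum\nolimits_ks^{-k}v^{\nu_k}\Psi_k\Phi^*_{-k+n'+na},\qquad
\bS Y_1^b\pi=\eta\sum\nolimits_ks^kv^{-\nu_k}\Phi_{k-n'+nb}\Psi^*_{-k}.
\]
It remains to apply Theorem \ref{thm:SV} and \eqref{eq:tilde}.
\end{proof}

Let $a_0$ and $b_0$ be the largest integers with $n'+na_0<0$ and $-n'+nb_0<0$. The \emph{creation modes} are $\sE_a$ with $a\le a_0$ and $\sF_b$ with $b\le b_0$. Note that $a_0+b_0=-1$ for $n>1$, and $a_0+b_0=-2$ for $n=1$.

\begin{lemma}\label{lemma:creation}
For a creation mode, the sum \eqref{eq:EF} is finite on each vector, and the corresponding operators $\sE_a^{(M)}$ or $\sF_b^{(M)}$ stabilize to it.
\end{lemma}
\begin{proof}
Each term stabilizes, so we only need to bound the range of summation uniformly in $M$. Let $w=|\lambda\rangle$ and $e>0$. We claim that $\Psi_{k-e}\Phi^*_{-k}w_M$ and $\Phi_{k-e}\Psi^*_{-k}w_M$ vanish unless $-\lambda_1\le k<|\lambda|+e$.

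For $k<-\lambda_1$ and for $k\ge M$ this follows from Lemma \ref{lemma:convex}. Let $|\lambda|+e\le k<M$. Both vectors are combinations of ordered wedges with $M$ factors and indices less than $M$. These wedges are truncations of vectors $|\mu\rangle$ with $|\mu|=|\lambda|+e\le k$. Since $\lambda$ and $\mu$ have at most $k$ parts, in both truncations the indices that are at least $k$ are exactly $k,\dots,M-1$. So the sum $\sum_rf(i_r)$ is the same for both, where $f(i)=\max(i-k+1,0)$.

On the other hand, our operators antisymmetrize, replace one factor $e_k$ with $e_{k-e}$, reorder the factors and straighten. The replacement lowers $\sum_rf(i_r)$ by one. The other operations do not raise it, by Lemma \ref{lemma:convex}. Hence no $\mu$ can occur.
\end{proof}

\subsection{Action of the Heisenberg algebra}

\begin{prop}\label{prop:halves}
The matrix elements of $\eta(1-q_3)\sE_a$ and $\eta^{-1}(1-q_3^{-1})\sF_b$ lie in $\Z[v^{\pm1},s^{\pm1}]$. The operators \eqref{eq:action} satisfy \eqref{R1}--\eqref{R4}.
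\end{prop}
\begin{proof}
Relation \eqref{R1} follows from (W1). Applying Proposition \ref{prop:vertex} term by term, we get for $j>0$
\begin{equation}\label{eq:BE}
\begin{aligned}
{}[B_j,\sE_a]&=v^{2nj}(q_3^{-j}-1)\sE_{a+j},&\qquad [B_{-j},\sE_a]&=(q^{-j}-1)\sE_{a-j},\\
[B_j,\sF_b]&=v^{nj}(1-q_3^{-j})\sF_{b+j},& [B_{-j},\sF_b]&=v^{-nj}(1-q^{-j})\sF_{b-j}.
\end{aligned}
\end{equation}
This is \eqref{R2}.

For large $j$ the mode $\sE_{a-j}$ is a creation mode. By Lemma \ref{lemma:creation} and \eqref{eq:BE}, the matrix elements of $\eta(1-q_3^j)\sE_a$ then lie in $\Z[v^{\pm1},s^{\pm1}]$. Since $1-q_3=(1-q_3^{j+1})-q_3(1-q_3^j)$, the first claim follows for $\sE_a$. The same argument applies to $\sF_b$.

For a Laurent polynomial $f=\sum f_{a_1\dots a_r}y_1^{a_1}\cdots y_r^{a_r}$ put $\sE[f]=\sum f_{a_1\dots a_r}\sE_{a_1}\cdots\sE_{a_r}$. By \eqref{eq:BE}, the commutator $[B_j,\sE[f]]$ is a nonzero multiple of $\sE[(y_1^j+\dots+y_r^j)f]$. So the space of all $f$ with $\sE[f]=0$ is stable under multiplication by symmetric polynomials, in particular by $y_1\cdots y_r$.

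Each component of \eqref{R3} or \eqref{R4} for $E$ has the form $E[f]=0$ with $f$ homogeneous. The polynomial $(y_1\cdots y_r)^{-l}f$ gives another component of the same relation, and for large $l$ this one involves only creation modes. It holds on $W$ by Proposition \ref{prop:finite} and Lemma \ref{lemma:creation}. Multiplying by $(y_1\cdots y_r)^l$, we get $\sE[f]=0$. The proof for $\sF$ is the same; the factors $v^{nb-n'}$ do not matter because $f$ is homogeneous.
\end{proof}

\subsection{The commutator of $\sE$ and $\sF$}
Define operators $X_{a,b}$ by
\begin{equation}\label{eq:X}
[\sE_a,\sF_b]=\rho\big(\kappa\,c^a\theta^+_{a+b}-v^{n'}c^b\theta^-_{-a-b}\big)+c^aX_{a,b}.
\end{equation}
The scalar $\kappa$ is chosen so that $X_{0,0}\vac=0$, that is,
\begin{equation}\label{eq:kappa}
\kappa=v^{n'}+\rho^{-1}\langle\varnothing|[\sE_0,\sF_0]\vac .
\end{equation}
Let $W'\subset W$ be the subspace generated from $\vac$ by all $\sE_a,\sF_b,B_j$. It is graded.

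\begin{prop}\label{prop:EF}
All $X_{a,b}$ vanish on $W'$.
\end{prop}
\begin{proof}
For $k>0$, relation \eqref{R1} gives $[P_{0,\pm k},\theta^\mp_r]=\pm(1-q^k)(c^k-c^{-k})\theta^\mp_{r-k}$. Together with \eqref{R2} this implies
\begin{align}
[P_{0,k},X_{a,b}]&=(q^k-1)(X_{a+k,b}-X_{a,b+k}),\label{eq:X+}\\
[P_{0,-k},X_{a,b}]&=(1-q^k)(c^{-k}X_{a-k,b}-c^kX_{a,b-k}).\label{eq:X-}
\end{align}

\emph{Step 1: $X_{a,b}$ depends only on $a+b$.}
Let $a\le a_0$ and $b\le b_0$. In Proposition \ref{prop:finite}, relation \eqref{R5} for these $a,b$ involves only creation modes and the $p_{-j}$ with $j>0$. All of them stabilize, and the limit says that $X_{a,b}=0$.

By \eqref{eq:X+},
\begin{equation}\label{eq:shift}
X_{a,b}=0\quad\Longrightarrow\quad X_{a+k,b}=X_{a,b+k}\quad\text{for all }k>0 .
\end{equation}
Suppose $a+b\le a_0+b_0$. If $a>a_0$, then \eqref{eq:shift} at the point $(a_0,b)$ gives $X_{a,b}=X_{a_0,a+b-a_0}=0$. The case $b>b_0$ is symmetric. So $X_{a,b}=0$ on the whole half-plane $a+b\le a_0+b_0$.

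Now fix $r$. By \eqref{eq:shift}, the function $a\mapsto X_{a,r-a}$ has period $k$ for every large $k$. Hence it is constant. Denote its value by $Z_r$. By \eqref{eq:X+}, the operator $Z_r$ commutes with $B_k$ for $k>0$.

\emph{Step 2: $Z_r\vac=0$.}
For $r>0$ this holds because $Z_r$ lowers the degree. For $r=0$ it holds by the choice of $\kappa$, and for $r\le a_0+b_0$ by Step 1. Only the case $n=1$, $r=-1$ remains. There $B_1Z_{-1}\vac=0$, and $B_1$ is injective on $W[1]$, which is spanned by $B_{-1}\vac$.

\emph{Step 3: the first nonzero $Z_r$ is central.}
Restrict all operators to $W'$, and suppose that $r$ is minimal with $Z_r\ne0$. By \eqref{eq:X-}, the operator $Z_r$ commutes with $B_{-k}$ for $k>0$.

Write $g(z,w)=\sum_{i=0}^3g_iz^{3-i}w^i$, so that $g_0=1$ and $g_3=-1$. In modes, \eqref{R3} reads
\begin{equation}\label{eq:modes}
\sum_{i=0}^3g_i\big(\sE_{a+3-i}\sE_{a'+i}+\sE_{a'+3-i}\sE_{a+i}\big)=0 .
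\end{equation}
Take the commutator with $\sF_b$ and substitute \eqref{eq:X}. The terms containing $\theta^\pm$ cancel. Indeed, with $\delta(t)=\sum_{k\in\Z}t^k$, the generating series of $c^a\theta^+_{a+b}$ and of $c^b\theta^-_{-a-b}$ are
\[
\delta(cw/z)\,\theta^+(c/z)\qquad\text{and}\qquad\delta(cz/w)\,\theta^-(z).
\]
So in the commutator of $g(z_1,z_2)\sE(z_1)\sE(z_2)+g(z_2,z_1)\sE(z_2)\sE(z_1)$ with $\sF(w)$, each delta function is multiplied by an expression that vanishes by \eqref{eq:KE}.

Given $a'$, choose $a>a'$ and $b=r-a-3$. By the minimality of $r$, the only nonzero $X$ that occurs in the commutator of \eqref{eq:modes} with $\sF_b$ is $X_{a+3,b}=Z_r$. What is left is
\[
c^{a+3}\big(g_0Z_r\sE_{a'}+g_3\sE_{a'}Z_r\big)=0 .
\]
Thus $Z_r$ commutes with every $\sE_{a'}$. In the same way, the quadratic relation for $\sF$ and the second line of \eqref{eq:KE} show that $Z_r$ commutes with every $\sF_{b'}$.

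So $Z_r$ commutes with all the operators that generate $W'$ from the vacuum, and it kills the vacuum. Hence $Z_r=0$ on $W'$, a contradiction.
\end{proof}

\section{Semi-infinite construction II: the module}\label{sec:II}

Here we finish the proof of Theorem \ref{thm:main}. First we show that $W$ is a twisted Fock module, and then we compute its parameter. We abbreviate $\langle\varnothing|A\vac$ to $\langle A\rangle$.

\subsection{Identification}

\begin{prop}\label{prop:iso}
The formulas \eqref{eq:action} define an action of $\DI$ on $W$, and $W\cong\Fock^\sigma_{u'}$ for some $u'$. Moreover,
\begin{equation}\label{eq:eigen}
\langle P_{n,-n'}\rangle=\frac{vq}{u'(1-q_3)},\qquad \langle P_{-n,n'}\rangle=\frac{u'}{v(1-q_3^{-1})} .
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{prop:halves}, the element $\langle[\sE_0,\sF_0]\rangle$ lies in $\Q(v,s)$ and is regular at $v=1$. The factor $\rho^{-1}$ vanishes at $v=1$. So \eqref{eq:kappa} gives $\kappa|_{v=1}=1$, and in particular $\kappa\ne0$.

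Choose a scalar $c'$ with $(c')^2=\kappa v^{-n'}$, and let $F_b$ act by $(c'/\kappa)\sF_b$. Then \eqref{eq:X} becomes \eqref{R5}. By Propositions \ref{prop:halves} and \ref{prop:EF}, the space $W'$ is a $\DI$-module. By (P1), each $P_{a,b}$ lowers the degree in it by $n'a+nb$. The matrix of $\sigma$ has the form $\left(\begin{smallmatrix}n&-m\\-n'&m'\end{smallmatrix}\right)$ with $nm'-n'm=1$. So $\sigma(P_{a,b})$ lowers the degree by $b$.

In particular, $\sigma(E_0)$ and $\sigma(F_0)$ preserve the line $W[0]$, so they commute on it. Applying $\sigma$ to the relation $[E_0,F_0]=\rho(c'-(c')^{-1})$, we see that $\sigma(c')=(c')^nv^{nn'}$ has square $1$. This means $(\kappa v^{n'})^n=1$. Since $\kappa$ is a rational function equal to $1$ at $v=1$, we get $\kappa=v^{-n'}$. Thus we may take $c'=v^{-n'}$, and no rescaling of $\sF_b$ is needed.

Now $\sigma(c)$ acts by $v^{mn'-nm'}=v^{-1}$ and $\sigma(c')$ acts by $1$. Apply Lemma \ref{lemma:rigid} to $W'$, with $X$ acting as $\sigma(X)$. We get $W'\cong\Fock_{u'}^\sigma$ and $\dim W'[d]=p(d)$, so $W'=W$. Finally, by (P2), the elements $\sigma(P_{\pm1,0})$ act as $P_{\pm n,\mp n'}$. So \eqref{eq:eigen} follows from \eqref{eq:Fock}.
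\end{proof}

\subsection{The parameter}
We write $P_{\pm n,\mp n'}$ as iterated commutators of Chevalley generators. The recursion is the standard bracketing of a Christoffel word, cf.\ \cite{BGLX16}.

\begin{lemma}\label{lemma:word}
Let $a\ge1$ and $b$ be coprime. There is a polynomial $L_{a,b}$ with integer coefficients in noncommuting letters $y_j$, $j\in\Z$, such that
\[
P_{a,b}=(q-1)^{1-a}L_{a,b}\big|_{y_j=E_j},\qquad P_{-a,b}=(1-q)^{1-a}L_{a,b}\big|_{y_j=F_j}.
\]
Each of its monomials $y_{j_a}\cdots y_{j_1}$ satisfies $j_1+\dots+j_i\ge\lfloor ib/a\rfloor$ for all $i$, with equality for $i=a$. The monomial with equality for all $i$ has coefficient $1$.
\end{lemma}
\begin{proof}
Put $L_{1,b}=y_b$. For $a>1$ write $(a,b)=(a_1,b_1)+(a_2,b_2)$ with $a_1,a_2>0$ and $a_1b_2-a_2b_1=1$, and put
\[
L_{a,b}=L_{a_2,b_2}L_{a_1,b_1}-L_{a_1,b_1}L_{a_2,b_2}.
\]
The formulas for $P_{\pm a,b}$ follow from (P3).

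The broken line from $0$ to $(a,b)$ through $(a_1,b_1)$ lies below the chord. The triangle between them contains no lattice points other than its vertices. So over each integer the heights of the broken line and of the chord have the same integer part. By induction, the first product has the stated properties.

The broken line through $(a_2,b_2)$ lies above the chord. So by induction the monomials of the second product satisfy the inequalities, and strictly so for $i=a_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:halves} and \ref{prop:iso}, it remains to show that $\gamma=u'/u$ equals $1$, where $u$ is given by \eqref{eq:u}.

\emph{Step 1: only one monomial contributes.}
Apply a monomial of $L_{n,-n'}$ in the $\sE_j$ to the vacuum. After $i$ factors the degree is $d_i=-in'-n(j_1+\dots+j_i)$. By Lemma \ref{lemma:word}, $d_i$ is at most the remainder of $-in'$ modulo $n$, and it is congruent to this remainder. A nonzero result requires $d_i\ge0$ for all $i$. So only the monomial with equalities contributes. For it, $d_0=d_n=0$, and $d_1,\dots,d_{n-1}$ is a permutation of $1,\dots,n-1$. The same holds for $L_{n,n'}$ in the $\sF_j$, with $d_i=in'-n(j_1+\dots+j_i)$.

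\emph{Step 2: leading terms.}
By the remark on degrees after \eqref{eq:EF}, the modes that map $W[d]$ to $W[d']$ are
\[
\sE=q\eta^{-1}s^{d'}\big(\hpsi_{-d'}\hphi^*_d+O(s^{-1})\big),\qquad
\sF=\eta\,v^{d'-d}s^{-d}\big(\hphi_{-d'}\hpsi^*_d+O(s)\big).
\]
Multiply these along the sequence $d_0,\dots,d_n$. By Lemma \ref{lemma:row}, the product of the vertex operators fixes the vacuum in both cases. Since $\sum d_i=n(n-1)/2$ and $q=vs^n$, we obtain
\[
\langle P_{n,-n'}\rangle=\frac{vq}{u}\big(1+O(s^{-1})\big),\qquad \langle P_{-n,n'}\rangle=\frac uv\big(1+O(s)\big).
\]
Comparing with \eqref{eq:eigen}, we see that $\gamma\to1$ both as $s\to\infty$ and as $s\to0$.

\emph{Step 3: zeros and poles.}
By \eqref{eq:eigen}, Lemma \ref{lemma:word} and Proposition \ref{prop:halves}, both $\gamma$ and $\gamma^{-1}$ lie in the ring obtained from $\Q(v)[s]$ by inverting $s$, $1-q=1-vs^n$ and $1-q_3^{-1}=1-v^{-1}s^n$. These three polynomials are irreducible, so
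\[
\gamma=C\,s^k(1-vs^n)^i(1-v^{-1}s^n)^j,\qquad C\in\Q(v),\quad i,j,k\in\Z .
\]
The limit at $s=0$ gives $C=1$ and $k=0$. The limit at $s=\infty$ gives $i+j=0$ and $v^{i-j}=1$. Hence $\gamma=1$.
\end{proof}

\begin{Example}\label{ex:n=2}
Let $n=2$ and $n'=1$. Then $\sE_{-1}\vac=q\eta^{-1}s\,|(1)\rangle$ and $\sF_0\vac=\eta v\,|(1)\rangle$. Relation \eqref{R5} gives $\langle\sE_0\sF_0\rangle=v(q-1)/(1-q_3)$. Therefore
\[
\langle P_{2,-1}\rangle=\frac{\langle\sE_0\sE_{-1}\rangle}{q-1}=\frac{qs}{\eta^2(1-q_3)} .
\]
By \eqref{eq:eigen}, the parameter of the module is $v\eta^2s^{-1}$, as in \eqref{eq:u}.
\end{Example}

\begin{Remark}\label{rem:special}
The matrix elements of the operators \eqref{eq:action} are Laurent polynomials in $v,s,\eta$ divided by factors $1-q_3^j$. So the relations remain true for all nonzero complex $v,s,\eta$ such that none of $q_1,q_2,q_3$ is a root of unity. For such values Lemma \ref{lemma:rigid} still applies, and $\langle P_{n,-n'}\rangle$ specializes by Lemma \ref{lemma:word}. Hence the isomorphism $W\cong\Fock_u^\sigma$ also persists wherever the action (P2), which defines $\Fock_u^\sigma$, is specialized.
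\end{Remark}

\end{document}
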